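\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sign}{sign}

\title{Dynamic asymptotic dimension and barycentric subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of B\"onicke, Dell'Aiera, Gabe and Willett: if a principal ample groupoid has dynamic asymptotic dimension at most $d$, then its homology is zero above degree $d$ and torsion-free in degree $d$. The proof uses a single chain homotopy on the complex that defines the homology. This is the homotopy of barycentric subdivision, with the barycentres chosen by a colouring. No countability assumption is needed.
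\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Guentner, Willett and Yu \cite{GWY17} adapted Gromov's asymptotic dimension \cite{Gromov} to \'etale groupoids. Roughly, a groupoid has dynamic asymptotic dimension at most $d$ if, for each compact set of arrows, the base space can be painted in $d+1$ colours so that those arrows of the set whose ends have the same colour generate a relatively compact subgroupoid. Bounds on this dimension are known for many groupoids; see \cite{AB26} for a recent criterion in terms of polynomial growth.

The homology of \'etale groupoids is due to Crainic and Moerdijk \cite{CM00}, and Matui \cite{Matui12} developed it in the ample case. B\"onicke, Dell'Aiera, Gabe and Willett showed that it is controlled by the dynamic asymptotic dimension. The purpose of this note is to give a simpler proof of their main result \cite[Theorem A]{BDGW}.

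\begin{thmx}\label{thm:A}
Suppose that $G$ is a principal ample groupoid (locally compact, Hausdorff and \'etale) whose dynamic asymptotic dimension is at most $d$. Then $H_n(G)=0$ for all $n>d$, and the group $H_d(G)$ is torsion-free.
\end{thmx}

In \cite{BDGW} the groupoid is also assumed to be $\sigma$-compact, which will not be needed here.

The original argument \cite[Section 3]{BDGW} is modelled on Roe's anti-\v{C}ech approach to coarse homology \cite{Roe}. It attaches to each colouring a nerve, which is a semi-simplicial $G$-space. Two chain homotopies, one sorting vertices and one removing repetitions, show that the nerve has no homology above degree $d$. Comparison maps in both directions and further homotopies then identify $H_*(G)$ with a direct limit of homologies of nerves, and a second limit deals with non-compact base spaces. We know of no other proof for general $d$. For $d=0$ the theorem is essentially Matui's computation for AF groupoids \cite{Matui12}; Steinberg \cite{Steinberg} treats that case with module coefficients and proves a converse.

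Our proof needs no nerves, comparison maps or limits, and stays in Matui's complex throughout. A simplex there is a tuple $\sigma$ of points in one orbit. Given a colouring, we choose a representative of each monochromatic component, and we take as the `barycentre' of $\sigma$ the representative of an entry of least colour. The usual recursion then yields a subdivision operator $T$ that is chain homotopic to the identity. Subdivision is an alternating sum over the orderings of the vertices. A small simplex of dimension greater than $d$ has two vertices of the same colour, and the barycentres cannot tell these apart. So $T$ kills the simplex, and both parts of Theorem \ref{thm:A} follow.

The ingredients have the following origins. The recursion for the homotopy and the formula for $T$ are the classical ones from the proof of excision; see \cite[Proposition 2.21]{Hatcher}. That tuples with a repeated vertex are homologically negligible goes back to Eilenberg's comparison of ordered and oriented chains \cite{Eilenberg}. The passage from dynamic asymptotic dimension to compact open subgroupoids, and the use of transversals for them, come from \cite[Lemma 3.35 and Corollary 3.22]{BDGW}, where the transversals are obtained from Giordano, Putnam and Skau \cite[Lemma 3.4]{GPS}. We prove what we need of all this. Our contribution is the choice of barycentres, which lets one homotopy replace the rest of the argument.

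The main application in \cite{BDGW} is to Matui's HK-conjecture \cite{Matui16}, which predicts isomorphisms $K_i(C^*_r(G))\cong\bigoplus_{n\geq 0}H_{2n+i}(G)$ for $i=0,1$. It follows from Theorem \ref{thm:A} just as it does there.

\begin{corx}[{\cite[Corollary C]{BDGW}}]\label{cor:B}
Suppose that $G$ is a second countable principal ample groupoid whose dynamic asymptotic dimension is at most $2$, and that $H_2(G)$ is finitely generated. Then
$$K_0(C^*_r(G))\cong H_0(G)\oplus H_2(G)\quad\text{and}\quad K_1(C^*_r(G))\cong H_1(G).$$
\end{corx}

\subsection*{Outline of the paper}
Section \ref{sec:model} writes Matui's complex in terms of tuples of points. Section \ref{sec:colour} constructs the homotopy from a colouring, constructs colourings from the dimension bound, and deduces Theorem \ref{thm:A}. Section \ref{sec:hk} recalls the deduction of Corollary \ref{cor:B}, which is the only place where we rely on results from the literature.

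\section{A model for groupoid homology}\label{sec:model}

Throughout, $G$ is a locally compact, Hausdorff, \'etale groupoid with base space $G^0$ and range and source maps $r,s$. We assume that $G$ is \emph{ample}, meaning that the compact open bisections form a basis, and \emph{principal}, meaning that an arrow is determined by its range and source. We write an arrow $g$ as the pair $(r(g),s(g))$. The topology on $G$ is still the given one, which may be finer than the one inherited from $G^0\times G^0$. Recall that $G^0$ is open in $G$, and that a product of two compact open subsets of $G$ is compact and open.

Let $G^{(n)}$ be the space of composable $n$-tuples of arrows, with $G^{(0)}=G^0$. Writing the $i$-th arrow as $(x_{i-1},x_i)$ identifies the elements of $G^{(n)}$ with the tuples
$$\sigma=(x_0,\dots,x_n)$$
of points lying in a common orbit. We call these tuples \emph{simplices}. The face map $\partial_i:G^{(n)}\to G^{(n-1)}$ omits $x_i$. The face maps are local homeomorphisms, and hence so are the coordinate maps $\sigma\mapsto x_i$.

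Let $\Z[G^{(n)}]$ be the group of continuous compactly supported functions $G^{(n)}\to\Z$, whose elements we call \emph{chains}. A local homeomorphism $\phi:G^{(n)}\to G^{(m)}$ functorially induces a homomorphism
$$\phi_*:\Z[G^{(n)}]\to\Z[G^{(m)}],\qquad (\phi_*a)(\tau)=\sum_{\phi(\sigma)=\tau}a(\sigma).$$
The groups $H_n(G)$ are by definition the homology of the complex $\Z[G^{(*)}]$, with boundary $\partial=\sum_i(-1)^i(\partial_i)_*$ in positive degrees and $\partial=0$ in degree zero \cite[Section 3]{Matui12}.

It is convenient to compute with one simplex at a time. Let $F_n$ be the free abelian group on the set $G^{(n)}$. Call a homomorphism $\Phi:F_n\to F_m$ \emph{\'etale} if it is a finite integer combination $\sum_k\lambda_k\phi_k$ of local homeomorphisms $\phi_k:G^{(n)}\to G^{(m)}$, extended linearly. Sums and composites of \'etale homomorphisms are \'etale. An example is the boundary $\sum_i(-1)^i\partial_i$ on $F_*$, which we also denote by $\partial$.

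\begin{lemma}\label{lem:transfer}
If $\Phi=\sum_k\lambda_k\phi_k$ is \'etale, then $\Phi_*:=\sum_k\lambda_k(\phi_k)_*$ depends only on $\Phi$. The assignment $\Phi\mapsto\Phi_*$ respects sums and composites, and $\Phi_*a=0$ whenever $\Phi(\sigma)=0$ for all $\sigma$ in the support of $a$.
\end{lemma}

\begin{proof}
Write $\Phi_{\tau\sigma}$ for the coefficient of $\tau$ in $\Phi(\sigma)$. Then $(\Phi_*a)(\tau)=\sum_\sigma\Phi_{\tau\sigma}\,a(\sigma)$, a finite sum. This gives the first and last claims, and the other follows from functoriality.
\end{proof}

For $K\subseteq G$, a simplex is \emph{$K$-small} if $(x_i,x_j)\in K$ for all $i,j$, and a chain is \emph{$K$-small} if every simplex in its support is. The maps $\sigma\mapsto(x_i,x_j)$ are continuous into $G$, so every chain is $K$-small for some compact set $K$.

\section{Colourings and subdivision}\label{sec:colour}

In this section we show that a colouring with $d+1$ colours gives a contraction of the small chains in degrees above $d$. We then produce such colourings from the dimension bound and prove Theorem \ref{thm:A}.

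\subsection{Homology vanishing}

The following definition isolates what the argument uses. One should think of $f(x)$ as the chosen representative of the monochromatic component of $x$.

\begin{definition}\label{def:colouring}
Let $K\subseteq G$. A \emph{pointed $K$-colouring with $d+1$ colours} consists of a locally constant map $c:G^0\to\{0,\dots,d\}$ and a map $f:G^0\to G^0$ such that:
\begin{enumerate}[(i)]
\item $x\mapsto(f(x),x)$ is a continuous map from $G^0$ to $G$;
\item if $(x,y)\in K$ and $c(x)=c(y)$, then $f(x)=f(y)$.
\end{enumerate}
\end{definition}

The map in (i) is a continuous section of $s$, so it is a local homeomorphism. Composing with $r$ shows that $f$ is one too.

\begin{proposition}\label{prop:homotopy}
If $G$ has a pointed $K$-colouring with $d+1$ colours, then there are homomorphisms $h_*:\Z[G^{(n)}]\to\Z[G^{(n+1)}]$, $n\geq 0$, such that
$$a=\partial h_*a+h_*\partial a$$
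for every $K$-small chain $a$ of degree greater than $d$.
\end{proposition}

\begin{proof}
Define the \emph{barycentre} of a simplex $\sigma=(x_0,\dots,x_n)$ by
$$v(\sigma):=f(x_j),\quad\text{where $x_j$ is the first entry of $\sigma$ of least colour.}$$
For non-empty $I\subseteq\{0,\dots,n\}$, let $v_I(\sigma)$ be the barycentre of the subtuple of $\sigma$ indexed by $I$. For a point $y$ in the orbit of $\sigma$ put $y*\sigma:=(y,x_0,\dots,x_n)$. Extending linearly, we have $\partial(y*b)=b-y*\partial b$ for every combination $b$ of simplices of degree $n\geq 1$ in the orbit of $y$. Define $h:F_n\to F_{n+1}$ recursively, and then $T:F_n\to F_n$, by
\begin{equation}\label{eq:h}
h\sigma:=v(\sigma)*(\sigma-h\partial\sigma),\qquad T:=\id-\partial h-h\partial,
\end{equation}
where $h\partial=0$ in degree zero. The cone makes sense because, inductively, $h$ does not leave the orbit of a simplex.

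We first claim that $T\sigma=0$ when $\sigma$ is $K$-small of degree $n>d$. In degree zero, $T(x_0)=(f(x_0))$. In positive degrees, put $b:=\sigma-h\partial\sigma$. Then $\partial b=T\partial\sigma$ because $\partial^2=0$, so
$$T\sigma=b-\partial\big(v(\sigma)*b\big)=v(\sigma)*\partial b=\sum_{j=0}^n(-1)^j\,v(\sigma)*T(\partial_j\sigma).$$
By induction on $n$ it follows that, for every simplex $\sigma$,
\begin{equation}\label{eq:T}
T\sigma=\sum_{\pi}\sign(\pi)\,\big(v_{\pi\{0,\dots,n\}}(\sigma),\ v_{\pi\{1,\dots,n\}}(\sigma),\ \dots,\ v_{\pi\{n\}}(\sigma)\big),
\end{equation}
where $\pi$ runs over the permutations of $\{0,\dots,n\}$. Indeed, the terms with $\pi(0)=j$ make up the $j$-th summand above, as putting $j$ first creates $j$ inversions.

Now let $\sigma$ be $K$-small with $n>d$. By Definition \ref{def:colouring}(ii), entries of $\sigma$ with the same colour have the same image under $f$. Thus $v_I(\sigma)$ depends only on the set of colours $\{c(x_i)\mid i\in I\}$. Since there are more entries than colours, $c(x_j)=c(x_k)$ for some $j\neq k$. The transposition $t=(j\ k)$ therefore satisfies $v_{tI}(\sigma)=v_I(\sigma)$ for all $I$. So the terms of \eqref{eq:T} indexed by $\pi$ and $t\pi$ cancel, and the claim follows.

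It remains to see that $h$ is \'etale. Induction in \eqref{eq:h} shows that $h$ is a finite signed sum of maps $\phi:\sigma\mapsto(y_0,\dots,y_{n+1})$ in which each $y_k$ is $x_j$ for a fixed $j$, or $v_I(\sigma)$ for a fixed $I$. On an open set where the colours of $x_0,\dots,x_n$ are constant, each $y_k$ is therefore $x_j$ or $f(x_j)$ for a fixed $j$. On such a set each arrow $(y_{k-1},y_k)$ is a fixed product of arrows $(x_i,x_j)$ and $(f(x_j),x_j)^{\pm1}$, so $\phi$ is continuous. Moreover, the initial coordinate map $p:G^{(n+1)}\to G^0$ and the composite $p\circ\phi:\sigma\mapsto y_0$ are both local homeomorphisms. Hence so is $\phi$.

Thus $h$ and $T$ are \'etale. For a $K$-small chain $a$ of degree greater than $d$, Lemma \ref{lem:transfer} and the claim give $a-\partial h_*a-h_*\partial a=T_*a=0$.
\end{proof}

\subsection{Dynamic asymptotic dimension}

We use the original definition, \cite[Definition 5.1]{GWY17}.

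\begin{definition}\label{def:dad}
The \emph{dynamic asymptotic dimension} of $G$ is at most $d$ if the following holds. For each open relatively compact $K\subseteq G$, the set $r(K)\cup s(K)$ is covered by open sets $U_0,\dots,U_d\subseteq G^0$ such that each of the sets $\{g\in K\mid r(g),s(g)\in U_i\}$ lies in a relatively compact subgroupoid of $G$.
\end{definition}

\begin{lemma}\label{lem:dad}
If the dynamic asymptotic dimension of $G$ is at most $d$, then $G$ has a pointed $K$-colouring with $d+1$ colours for every compact $K\subseteq G$.
\end{lemma}

\begin{proof}
Enlarging $K$, we may assume that it is compact and open, that $K=K^{-1}$, and that $K$ contains $Y:=r(K)$. Take $U_0,\dots,U_d$ as in Definition \ref{def:dad}, and partition the compact open set $Y$ into compact open sets $V_i\subseteq U_i$, possibly empty. Put $c=i$ on $V_i$, and put $c(x)=0$ and $f(x)=x$ for $x\notin Y$.

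The set $L:=\{(x,y)\in K\mid c(x)=c(y)\}$ is compact, open and symmetric, and contains $Y$. The groupoid $R:=\bigcup_kL^k$ that it generates is the union of the $d+1$ groupoids generated by the sets $L\cap(V_i\times V_i)$, so it is relatively compact. It is therefore covered by some finite number $N$ of bisections, and each $R$-orbit has at most $N$ points. A shortest $L$-path between two points visits no point twice, so $R=L^N$. Hence $R$ is compact and open.

We now choose a point in each $R$-orbit. As $G$ is principal, the image of the compact set $R\setminus Y$ in the product space $Y\times Y$ is closed and misses the diagonal. So $Y$ is covered by compact open subsets $W_1,\dots,W_m$, each of which meets every $R$-orbit at most once. The $R$-saturation $[W]:=s(R\cap r^{-1}(W))$ of a compact set $W\subseteq Y$ is compact. Therefore
$$D:=\bigcup_{j=1}^m\big(W_j\setminus[W_1\cup\dots\cup W_{j-1}]\big)$$
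is open. It meets each $R$-orbit exactly once, namely in the first $W_j$ that the orbit meets. For $x\in Y$, let $f(x)$ be the point of $D$ in the $R$-orbit of $x$. The map $x\mapsto(f(x),x)$ is inverse to the bijective local homeomorphism $s:R\cap r^{-1}(D)\to Y$, so it is continuous on $Y$. As $Y$ is clopen, this gives condition (i) of Definition \ref{def:colouring}. Condition (ii) holds because $L\subseteq R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $a$ be any chain of degree greater than $d$. It is $K$-small for some compact $K$, so Lemma \ref{lem:dad} and Proposition \ref{prop:homotopy} provide homomorphisms $h_*$, depending on $a$, with
\begin{equation}\label{eq:contract}
a=\partial h_*a+h_*\partial a.
\end{equation}
If $a$ is a cycle, this says that $a$ is a boundary. Hence $H_n(G)=0$ for $n>d$.

Suppose next that $z$ is a $d$-cycle and that $mz=\partial a$ for some integer $m\geq1$ and some chain $a$ of degree $d+1$. Applying $\partial$ to \eqref{eq:contract} gives $mz=\partial h_*\partial a=m\,\partial h_*z$. As $\Z[G^{(d)}]$ is torsion-free, $z=\partial h_*z$. Hence $H_d(G)$ is torsion-free.
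\end{proof}

\begin{rem}
Lemma \ref{lem:transfer} and Proposition \ref{prop:homotopy} hold, with the same proofs, for chains with values in any discrete abelian group $A$. So we also get $H_n(G;A)=0$ for $n>d$.
\end{rem}

\section{Application to the HK-conjecture}\label{sec:hk}

For completeness we recall from \cite[Section 4.4]{BDGW} how Corollary \ref{cor:B} is deduced. Let $G$ be a second countable principal ample groupoid. Three known results are used.
\begin{enumerate}[(i)]
\item If $G$ has finite dynamic asymptotic dimension, then it is amenable; see the proof of \cite[Theorem A.9]{GWY16}.
\item If $G$ is amenable, then it satisfies the strong Baum--Connes conjecture \cite{Tu}.
\item If $G$ satisfies the strong Baum--Connes conjecture, then there is a homological spectral sequence converging to $K_{p+q}(C^*_r(G))$, with $E^2_{p,q}=H_p(G)$ for even $q$ and $E^2_{p,q}=0$ for odd $q$ \cite[Corollary 4.4]{PY}.
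\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor:B}]
By (i) and (ii), the spectral sequence in (iii) is available. Its differential $d^2$ changes the parity of $q$, so is zero. By Theorem \ref{thm:A} only the columns $p=0,1,2$ can be non-zero, so all later differentials are zero as well. We obtain $K_1(C^*_r(G))\cong H_1(G)$ and an exact sequence
$$0\to H_0(G)\to K_0(C^*_r(G))\to H_2(G)\to 0.$$
The group $H_2(G)$ is finitely generated, and it is torsion-free by Theorem \ref{thm:A}. It is therefore free, and the sequence splits.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB26}
Are Austad and Christian B\"onicke.
\newblock Polynomial growth and dynamic asymptotic dimension.
\newblock arXiv:2611.21133, 2026.

\bibitem{BDGW}
Christian B\"onicke, Cl\'ement Dell'Aiera, James Gabe, and Rufus Willett.
\newblock Dynamic asymptotic dimension and Matui's HK conjecture.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 126:1182--1253, 2023. arXiv:2104.05885.

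\bibitem{CM00}
Marius Crainic and Ieke Moerdijk.
\newblock A homology theory for \'etale groupoids.
\newblock {\em J. Reine Angew. Math.}, 521:25--46, 2000.

\bibitem{Eilenberg}
Samuel Eilenberg.
\newblock Singular homology theory.
\newblock {\em Ann. of Math. (2)}, 45:407--447, 1944.

\bibitem{GPS}
Thierry Giordano, Ian Putnam, and Christian Skau.
\newblock Affable equivalence relations and orbit structure of Cantor dynamical systems.
\newblock {\em Ergodic Theory Dynam. Systems}, 24(2):441--475, 2004.

\bibitem{Gromov}
Mikhail Gromov.
\newblock Asymptotic invariants of infinite groups.
\newblock In {\em Geometric Group Theory}, volume 2. Cambridge University Press, 1993.

\bibitem{GWY16}
Erik Guentner, Rufus Willett, and Guoliang Yu.
\newblock Dynamical complexity and controlled operator $K$-theory.
\newblock {\em Ast\'erisque}, 451, 2024. Numbering as in arXiv:1609.02093.

\bibitem{GWY17}
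Erik Guentner, Rufus Willett, and Guoliang Yu.
\newblock Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and $C^*$-algebras.
\newblock {\em Math. Ann.}, 367(1-2):785--829, 2017.

\bibitem{Hatcher}
Allen Hatcher.
\newblock {\em Algebraic Topology}.
\newblock Cambridge University Press, 2002.

\bibitem{Matui12}
Hiroki Matui.
\newblock Homology and topological full groups of \'etale groupoids on totally disconnected spaces.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 104(1):27--56, 2012.

\bibitem{Matui16}
Hiroki Matui.
\newblock \'Etale groupoids arising from products of shifts of finite type.
\newblock {\em Adv. Math.}, 303:502--548, 2016.

\bibitem{PY}
Valerio Proietti and Makoto Yamashita.
\newblock Homology and $K$-theory of dynamical systems I. Torsion-free ample groupoids.
\newblock {\em Ergodic Theory Dynam. Systems}, 42:2630--2660, 2022.

\bibitem{Roe}
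John Roe.
\newblock {\em Lectures on Coarse Geometry}.
\newblock American Mathematical Society, 2003.

\bibitem{Steinberg}
Benjamin Steinberg.
\newblock A homological characterization of AF groupoids.
\newblock arXiv:2605.01175, 2026.

\bibitem{Tu}
Jean-Louis Tu.
\newblock La conjecture de Baum--Connes pour les feuilletages moyennables.
\newblock {\em $K$-theory}, 17:215--264, 1999.

\end{thebibliography}

\end{document}
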